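\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Qd}{\Qcal_\delta}
\newcommand{\Hd}{H^{\delta,p}(\Omega)}
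\newcommand{\Cinf}{C^\infty(\overline{\Omega})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Nonlocal hyperelasticity without ghost forces]{Nonlocal hyperelasticity without ghost forces: uniform stability for rough horizons via consistent weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies hyperelastic energies depending on a finite-horizon fractional gradient whose horizon varies in space. Such energies couple nonlocal and local descriptions of a body. However, they produce ghost forces, and their analysis has been limited to smooth horizons that decay rapidly at the boundary. We show that a change of the volume element removes both obstacles. For a class of Borel horizons that allows for jumps, linear decay and sharp local-to-nonlocal interfaces, there is a unique normalized weight with which the energy passes the patch test for all stored energy densities. Our main result is that this consistency implies stability: Poincar\'e, Korn and trace inequalities hold with constants that do not depend on the horizon at all. Without the weight, a uniform Poincar\'e inequality is false even for smooth horizons. The proof rests on a reverse Jensen inequality for averages with variable radius. As applications, we obtain minimizers for quasiconvex and polyconvex densities under local boundary conditions, $\Gamma$-convergence to classical hyperelasticity, and second-order error estimates in linear elasticity that require no regularity of the horizon.
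\end{abstract}

\maketitle

\section{Introduction}
Nonlocal models of solids admit deformations that are too singular for classical elasticity. They are also expensive to simulate, and they do not accept boundary data on surfaces. One would therefore like to use them only where singularities are expected, and to pass to the local theory elsewhere. The most direct way of doing so is to let the range of interaction, called the horizon, depend on the position.

What is wanted of such a local-to-nonlocal coupling is well documented, see the review \cite{DLSTY22}. Homogeneous deformations should have their classical energy. They should also be equilibria; this is the patch test, and the residual forces that appear when it fails are called ghost forces. Finally, solutions should converge to the classical ones as the horizon vanishes, which calls for stability estimates that are uniform in the horizon. These requirements have been hard to reconcile. Variable-horizon models that derive from an energy have ghost forces, and the partial stress and splice methods, which were designed to suppress them, act on the forces rather than on an energy \cite{SLS15,DLSTY22}.

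Here, we construct a model with all these properties within nonlocal hyperelasticity. Our starting point is the theory of heterogeneous nonlocal gradients by Kreisbeck and Sch\"onberger \cite{KrS25}. We keep their strain measure and the stored energy density, and change only the measure against which the density is integrated.

\subsection{From heterogeneous nonlocal gradients to weighted energies}
Let $\Omega\subset\R^n$ be a bounded, connected Lipschitz domain and $d(x):=\dist(x,\Omega^c)$. Let $\rho$ be the kernel of the finite-horizon fractional gradient of order $s\in(0,1)$ from \cite{BCM23}, see Section~\ref{sec:kernel}. For a horizon $0\le\delta\le d$ and $u\in\Cinf$, one sets
\begin{equation}\label{eq:Ddelta}
D_\delta u(x)=\delta(x)^{-n}\int_\Omega\frac{u(y)-u(x)}{|y-x|}\frac{y-x}{|y-x|}\,\rho\Bigl(\frac{y-x}{\delta(x)}\Bigr)\,dy
\end{equation}
if $\delta(x)>0$, and $D_\delta u(x)=\nabla u(x)$ if $\delta(x)=0$. Then $D_\delta=\Qd\nabla$, where $\Qd w(x)$ is an average of $w$ over the ball of radius $\delta(x)$ around $x$. We consider the functionals
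\begin{equation}\label{eq:energyintro}
u\mapsto\int_\Omega f(D_\delta u)\,m\,dx
\end{equation}
with a weight $m\ge0$. Affine maps are equilibria with the classical energy, for every $f$, exactly if
\begin{equation}\label{eq:consistent}
\int_\Omega(\Qd w)\,m\,dx=\int_\Omega w\,dx\qquad\text{for all $w\in C_c(\Omega)$.}
\end{equation}
In this case, we call $m$ \emph{consistent}. Condition \eqref{eq:consistent} is an integral equation of the first kind, and it is not evident that it has a non-negative solution.

Our horizons are Borel functions that, away from a set of vanishing $(n-1+s)$-dimensional measure, are locally either zero or bounded away from zero. We call them \emph{admissible}, see Definition~\ref{def:admissible}. Examples are $\delta=d$, the horizon $\delta=t\one_U$ of a nonlocal Lipschitz inclusion $U$ in a local body, and horizons with arbitrarily fast oscillations.

\subsection{Background on nonlocal gradients and variable horizons}
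For a constant horizon, the function spaces, the existence theory and the localization limit are developed in \cite{BCM23,CKS23,BMS25,CKS25}; see \cite{BeG26,KMS26} for linear elasticity and linearization. Coercivity is delicate already in this case, because the bonds in \eqref{eq:Ddelta} can cancel each other \cite{DuT18}. Vanishing horizons as a means of imposing local boundary conditions were first studied for Gagliardo-type energies, where no such cancellation occurs \cite{TiD17,ScD24,ScD25}. Convergence rates for scalar nonlocal Laplacians can be found in \cite{HST26}.

The operator \eqref{eq:Ddelta} was introduced in \cite{KrS25}, with $m=1$ and for a larger class of kernels than ours. The analysis there uses pseudo-differential operators. It requires $\delta$ to be smooth, positive in $\Omega$, and to vanish to infinite order at $\partial\Omega$. The Poincar\'e inequalities and existence results need in addition that $\sup\delta$ lies below a threshold depending on the profile of $\delta$. The patch test and the limit of vanishing horizon are not addressed.

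An energy-based coupling that passes the patch test was constructed for one-dimensional diffusion in \cite{DLLT18}. In planar atomistic-to-continuum coupling, Ortner \cite{Ort12} showed that the patch test implies first-order consistency. We are not aware of an earlier result in which it implies stability for a rough horizon.

\subsection{Main results: Consistent weights and uniform estimates}
Let $p\in(1,\infty)$, and write $L^p_m$ for the Lebesgue space with respect to $m\,dx$ on $\Omega$.

\begin{itemize}
\item[\textit{(a)}] \textit{Removal of ghost forces:} Every admissible horizon has exactly one consistent weight $m$, and this weight is positive (Theorem~\ref{th:weight}).\smallskip

\item[\textit{(b)}] \textit{Uniform Poincar\'e, Korn and trace inequalities:} There is a constant $C$, independent of $\delta$, such that
\[
\norm{u-(u)_\Omega}_{H^{s,p}(\Omega)}+\norm{u-(u)_\Omega}_{L^p(\partial\Omega)}\le C\norm{D_\delta u}_{L^p_m}\qquad\text{for all $u\in\Cinf$,}
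\]
where $(u)_\Omega$ is the mean value. The order $s$ cannot be improved, and a Korn inequality holds with the same uniformity. If $\delta\le sd/6$ near $\partial\Omega$, the trace space is the classical one, $W^{1-1/p,p}(\partial\Omega)$ (Theorem~\ref{th:uniform} and Proposition~\ref{prop:space}).\smallskip

\item[\textit{(c)}] \textit{Failure without the weight:} The choice $m=1$ passes the patch test only for $\delta=0$. Moreover, there are horizons $\delta_k\to0$ in the class of \cite{KrS25} for which the unweighted Poincar\'e constants blow up and $\int_\Omega|D_{\delta_k}u|^p\,dx$ $\Gamma$-converges to zero (Proposition~\ref{prop:failure}).
\end{itemize}

The mechanism behind \textit{(b)} is the following. By \eqref{eq:consistent} and Jensen's inequality, $\int W(\Qd w)\,m\,dx$ is at most $\int W(w)\,dx$ for convex $W$. Theorem~\ref{th:jensen} provides a lower bound, with constant one, in which $w$ is replaced by a smoothed version that depends only on an upper bound for $\delta$. To prove it, we write $w=\Bcal v$ with a suitably truncated fractional Laplacian $\Bcal$ of order $1-s$. The composition $\Qd\Bcal$ obeys a maximum principle, and this can be checked at each point separately. No regularity of $\delta$ enters.

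Some ingredients are classical. The truncation of the Riesz kernel in Lemma~\ref{le:meanvalue} is taken from potential theory \cite{Lan72,Sil07}, and the use of supporting hyperplanes goes back to Kato's inequality and to \cite{CoC03}. Maximum principles and Markov chains for averages with variable radius are familiar from converses of the mean value theorem \cite{Vee73,HaN93}. In that language, $m$ plays the role of an invariant density.

\subsection{Main results: Applications to nonlocal variational problems}
For every admissible horizon, the energies \eqref{eq:energyintro} with coercive quasiconvex or polyconvex densities have minimizers under local Dirichlet, Neumann or mixed boundary conditions (Theorem~\ref{th:existence}). They $\Gamma$-converge to the classical energy along every sequence of horizons tending uniformly to zero if $f$ is convex, and along $\eps\delta$ as $\eps\to0$ if $f$ is quasiconvex (Theorem~\ref{th:gamma}). Some restriction on the sequence is necessary in the second case (Remark~\ref{rem:sharp}). In linear elasticity, under the usual regularity of the classical problem, the error is of order $\sup\delta$ in the energy norm and of order $(\sup\delta)^2$ in $L^2$, again with constants independent of $\delta$ (Theorem~\ref{th:error}).

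\subsection{Structure of the manuscript}
Section~\ref{sec:prelim} provides the tools on Bessel potential spaces and fractional Laplacians. Consistent weights are constructed in Section~\ref{sec:weights}. Section~\ref{sec:spaces} contains the reverse Jensen inequality and the resulting theory of the energy spaces, and Section~\ref{sec:variational} treats the variational problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation and terminology}
Throughout, $n\ge1$, $p\in(1,\infty)$, $s\in(0,1)$, and
\[
\alpha:=1-s,\qquad L:=\diam\Omega,\qquad \sigma:=\Hcal^{n-1}(\partial B_1(0)).
\]
Functions on $\Omega$ are extended by zero where needed. For a kernel $G$ on $\R^n$ and $t>0$, we set $G_t:=t^{-n}G(\cdot/t)$. The outer unit normal of $\Omega$ is $\nu$. Operators act componentwise on vector-valued functions, and we omit target spaces in norms. For $u:\Omega\to\R^n$, we write $e(u)$ for the symmetric part of $\nabla u$, and $\Pi u$ for the $L^2$-orthogonal projection of $u$ onto the infinitesimal rigid motions.

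Unless stated otherwise, $C,c>0$ depend only on $n,s,p,\Omega$ and the kernel, and never on the horizon. Since $\Omega$ is Lipschitz and $\alpha<1$, we have $d^{-\alpha}\in L^1(\Omega)$ and $\Hcal^{n-\alpha}(\partial\Omega)=0$.

\subsection{Bessel potential spaces}
For $t\in\R$, let $H^{t,p}(\Omega)$ be the space of restrictions of $H^{t,p}(\R^n)$ to $\Omega$ with the quotient norm. It embeds compactly into $H^{t',p}(\Omega)$ if $t'<t$. There is a linear extension operator $E$ that is bounded from $H^{t,p}(\Omega)$ to $H^{t,p}(\R^n)$ for all $t$ and $p$ \cite[Theorem~4.1]{Ryc99}. By \cite[Theorem~1.1]{ShY24}, the norm $\norm{u}_{H^{t,p}(\Omega)}$ is equivalent to $\norm{u}_{H^{t-1,p}(\Omega)}+\norm{\nabla u}_{H^{t-1,p}(\Omega)}$ for all $t\in\R$.

The entries of $\nabla^2u$ are linear combinations of those of $\nabla e(u)$. Using the equivalence twice thus gives $\norm{u}_{H^{s,p}(\Omega)}\le C(\norm{u}_{H^{-\alpha,p}(\Omega)}+\norm{e(u)}_{H^{-\alpha,p}(\Omega)})$. The usual compactness argument then yields
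\begin{equation}\label{eq:necas}
\norm{u-(u)_\Omega}_{H^{s,p}(\Omega)}\le C\norm{\nabla u}_{H^{-\alpha,p}(\Omega)},\qquad
\norm{u-\Pi u}_{H^{s,p}(\Omega)}\le C\norm{e(u)}_{H^{-\alpha,p}(\Omega)}.
\end{equation}

\subsection{The kernel and the fractional Laplacian}\label{sec:kernel}
We take $\rho(z)=\omega(|z|)|z|^{-(n+s-1)}$, normalized by $\int_{\R^n}\rho\,dz=n$, and assume:
\begin{itemize}
\item[(K)] $\omega:(0,\infty)\to[0,\infty)$ is non-increasing, constant near $0$, and zero on $[r_1,\infty)$ for some $r_1<1$.
\end{itemize}
This includes the kernels of \cite{BCM23} and sharp cut-offs. The function
\[
Q(z):=\int_{|z|}^\infty\omega(r)r^{\alpha-n-1}\,dr
\]
is a probability density supported in $\overline{B_{r_1}(0)}$, and the nonlocal gradient with constant horizon $t$ is $Q_t*\nabla u$, see \cite[Proposition~2.6]{BMS25}. Further, let
\[
I(z):=|z|^{\alpha-n},\qquad J(z):=|z|^{-n-\alpha},\qquad \Acal v(y):=\int_{\R^n}\bigl(v(y)-v(z)\bigr)J(y-z)\,dz.
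\]
The operator $\Acal$ is a positive multiple of $(-\Delta)^{\alpha/2}$, and $\Acal I$ is a positive multiple of the Dirac mass at $0$. For bounded $v$, we understand $\Acal v$ as a distribution. Where $v$ is locally Lipschitz, the integral converges absolutely and $\Acal v$ is continuous.

\begin{lemma}[Mean value formula]\label{le:meanvalue}
There are $\lambda>0$ and a continuous radial probability density $P\le C(1+|\cdot|)^{-n-\alpha}$ such that
\begin{equation}\label{eq:meanvalue}
Q_t*\Acal v=\lambda t^{-\alpha}(v-P_t*v)\qquad\text{for all $t>0$ and $v\in L^\infty(\R^n)$.}
\end{equation}
This holds pointwise at $x$ if $v$ is Lipschitz near $\overline{B_{r_1t}(x)}$. Moreover, $\widehat Q>0$, and
\begin{equation}\label{eq:Ptail}
t^{-\alpha}P_t\le CJ\ \text{ on $\R^n$},\qquad \lambda t^{-\alpha}P_t=J*Q_t\ \text{ outside $\overline{B_{r_1t}(0)}$.}
\end{equation}
If $\omega$ is smooth, then $P\in W^{1,1}(\R^n)$.
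\end{lemma}

\begin{proof}
The function $I^r:=\min\{I,r^{\alpha-n}\}$ is bounded and Lipschitz, so $\Acal I^r$ is bounded and continuous. It is non-negative on $\overline{B_r(0)}$, where $I^r$ is maximal, and equals $J*(I-I^r)\ge0$ elsewhere. By (K), we have $Q=\int(I-I^r)\,d\tau(r)$ with the finite positive measure $\tau=-(n-\alpha)^{-1}d\omega$, which is compactly supported in $(0,r_1]$. Hence, $\Acal Q$ is $\lambda$ times the difference of the Dirac mass and a continuous function $P\ge0$ with the stated decay.

In Fourier variables, this reads $c|\zeta|^\alpha\widehat Q(\zeta)=\lambda(1-\widehat P(\zeta))$. Thus $\int P=1$, and $\widehat Q>0$ because $\widehat P(\zeta)<1$ for $\zeta\ne0$. Scaling gives \eqref{eq:meanvalue} and \eqref{eq:Ptail}, and the pointwise statement follows by continuity. If $\omega$ is smooth, then $\int I^r\,d\tau(r)$ is smooth with bounded derivatives. So $P$ is smooth, and $\nabla P$ is integrable by \eqref{eq:Ptail}.
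\end{proof}

\begin{lemma}[Kato's inequality and a maximum principle]\label{le:kato}
Let $h\in L^\infty(\Omega)$.
\begin{itemize}
\item[$(i)$] If $O\subset\Omega$ is open and $\Acal h=g\in L^1_{\rm loc}(O)$ in $\Dcal'(O)$, then $\Acal|h|\le|g|$ in $\Dcal'(O)$.
\item[$(ii)$] Let $S\subset\Omega$ be relatively closed with $\Hcal^{n-\alpha}(S)=0$. If $h\ge0$ and $\Acal h\le0$ in $\Dcal'(\Omega\setminus S)$, then $h=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For bounded smooth functions, $\Acal|h|\le\operatorname{sgn}(h)\Acal h$ holds pointwise, and $(i)$ follows by mollification.

For $(ii)$, cover the compact set $S\cup\partial\Omega$ by finitely many open balls whose radii satisfy $\sum_i\varrho_i^{n-\alpha}\le\eps$. Let $\eta$ be the maximum of standard cut-off functions that equal $1$ on these balls and vanish outside the doubled balls. Then
\[
\norm{\eta}_{L^1(\R^n)}\le C\eps,\qquad \norm{\Acal\eta}_{L^1(\R^n)}\le\iint|\eta(y)-\eta(z)|J(y-z)\,dy\,dz\le C\eps .
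\]
The non-negative Lipschitz function $\varphi=\one_\Omega(1-\eta)$ has compact support in $\Omega\setminus S$. In $\Omega$, it satisfies $\Acal\varphi=J*(\one_{\Omega^c}(1-\eta))-\Acal\eta\ge c-\Acal\eta$ for small $\eps$. Therefore, $0\ge\int h\,\Acal\varphi\ge c\int h-C\eps\norm{h}_{L^\infty}$, and we let $\eps\to0$.
\end{proof}

\subsection{Truncated fractional Laplacians}\label{sec:B}
Fix a Lipschitz function $\phi:[0,\infty)\to[0,1]$ with $\phi=1$ on $[0,2]$ and $\phi=0$ on $[3,\infty)$. A \emph{range} is a Lipschitz function $\ell:\Omega\to(0,\infty)$ with $\inf\ell/d>0$. Given a range, let
\[
\chi(y,z):=\phi\Bigl(\frac{|y-z|}{\min\{\ell(y),\ell(z)\}}\Bigr)\quad\text{for $y,z\in\Omega$},
\]
and $\chi:=0$ outside $\Omega\times\Omega$. For $y\in\Omega$, we define
\begin{equation}\label{eq:B}
\Bcal v(y):=\int_{\R^n}\bigl(v(y)-\chi(y,z)v(z)\bigr)J(y-z)\,dz=\Acal v(y)+\Kcal v(y)=\kappa(y)v(y)+\Ncal v(y),
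\end{equation}
where
\begin{gather*}
\Kcal v(y):=\int_\Omega(1-\chi(y,z))J(y-z)v(z)\,dz,\qquad \kappa(y):=\int_{\R^n}(1-\chi(y,z))J(y-z)\,dz,\\
\Ncal v(y):=\int_\Omega\chi(y,z)\bigl(v(y)-v(z)\bigr)J(y-z)\,dz.
\end{gather*}
For $\ell=L$, one has $\Bcal=\Acal$ in $\Omega$ and $\kappa=\kappa_0:=J*\one_{\Omega^c}$. In general, $\chi(y,\cdot)$ vanishes outside $B_{3\ell(y)}(y)$ and equals $1$ on $B_{c_\ell d(y)}(y)$. Hence,
\begin{equation}\label{eq:kappa}
\kappa\ge\frac\sigma\alpha(3\ell)^{-\alpha}\qquad\text{and}\qquad cd^{-\alpha}\le\kappa_0\le\kappa\le C_\ell d^{-\alpha}.
\end{equation}

Let $\Ccal$ be the class of bounded, locally Lipschitz functions $v$ on $\Omega$ for which $d|\nabla v|$ is bounded. For such $v$, the integral $\int_{\R^n}|v(y)-v(z)|J(y-z)\,dz$ is at most a multiple of the integrable function $d(y)^{-\alpha}$. Fubini's theorem and the symmetry of $\chi$ therefore give
\begin{equation}\label{eq:symmetry}
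\int_\Omega\psi\,\Bcal v\,dy=\int_\Omega v\,\Bcal\psi\,dy\qquad\text{and}\qquad\int_\Omega\Bcal v\,dy=\int_\Omega\kappa v\,dy\qquad\text{for all $v,\psi\in\Ccal$.}
\end{equation}

\begin{lemma}[Comparison and solvability]\label{le:B}
Let $\ell$ be a range.
\begin{itemize}
\item[$(i)$] If $v\in\Ccal$ and $\Bcal v\le0$, then $v\le0$.
\item[$(ii)$] For every Lipschitz function $w$ on $\Omega$, there is a unique $v=\Bcal^{-1}w\in\Ccal$ with $\Bcal v=w$.
\item[$(iii)$] The function $b:=\Bcal^{-1}1$ satisfies $0<b\le1/\inf\kappa$ and $|\Bcal^{-1}w|\le\norm{w}_{L^\infty}b$.
\end{itemize}
\end{lemma}

\begin{proof}
In $(i)$, we have $\Bcal(v^+)\le\one_{\{v>0\}}\Bcal v\le0$ by \eqref{eq:B}, so that $\int_\Omega\kappa v^+\le0$ by \eqref{eq:symmetry}.

For $(ii)$, uniqueness follows from $(i)$. In the existence proof, constants may depend on $\ell$ and $w$. Consider the Hilbert space of all $v$ for which
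\[
\int_\Omega\kappa v^2\,dy+\frac12\iint\chi(y,z)\bigl(v(y)-v(z)\bigr)^2J(y-z)\,dy\,dz
\]
is finite, and let $v$ represent the functional $\varphi\mapsto\int_\Omega w\varphi$. Testing with $(\pm v-M)^+$, where $M=\norm{w}_{L^\infty}/\inf\kappa$, shows $|v|\le M$. Testing with $C_c^\infty(\Omega)$ shows $\Acal v=g:=w-\Kcal v$ in $\Dcal'(\Omega)$. The kernel of $\Kcal$ vanishes for $|y-z|\le cd(y)$, and its $y$-gradient is bounded by $C|y-z|^{-n-\alpha-1}$. Thus, $|\nabla g|\le Cd^{-\alpha-1}$. We now use \eqref{eq:meanvalue} for some smooth $\omega$, with $t=d(y)/4$. It gives $v=P_t*v+\lambda^{-1}t^\alpha Q_t*g$ on $B_t(y)$, and hence $|\nabla v|\le C/d(y)$ there. So $v\in\Ccal$, and $\Bcal v=w$ holds pointwise.

The non-strict inequalities in $(iii)$ follow from $(i)$ and $\Bcal1=\kappa$. If $b(y)=0$, then $\Bcal b(y)\le0$, which is impossible.
\end{proof}

\section{Heterogeneous horizons and consistent weights}\label{sec:weights}

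\subsection{Admissible horizons and the patch test}

\begin{definition}[Admissible horizon]\label{def:admissible}
A Borel function $\delta:\Omega\to[0,\infty)$ with $\delta\le d$ is admissible if there are disjoint open sets $U,Z\subset\Omega$ such that $\delta$ is locally bounded away from zero on $U$, $\delta=0$ on $Z$, and $S:=\Omega\setminus(U\cup Z)$ satisfies $\Hcal^{n-\alpha}(S)=0$.
\end{definition}

Thus, $U$ is the nonlocal region, $Z$ the local region and $S$ the interface. Any interface of $\sigma$-finite $\Hcal^{n-1}$-measure is allowed, and points of $U$ may interact with points of $Z$. We set
\[
\Qd w(x):=\int_{\R^n}Q(z)\,w(x+\delta(x)z)\,dz,\qquad D_\delta u:=\Qd\nabla u,\qquad e_\delta(u):=\Qd e(u),
\]
in agreement with \eqref{eq:Ddelta}. The adjoint of $\Qd$ acts on $g\in L^1(\Omega)$ by
\[
\Qd^*g=\one_Zg+\int_UQ_{\delta(x)}(\,\cdot-x)\,g(x)\,dx .
\]
The function $\Qd^*g$ vanishes outside $\Omega$ and has the same integral as $g$.

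\begin{definition}[Consistent weight]
A function $0\le m\in L^1(\Omega)$ is a consistent weight for $\delta$ if \eqref{eq:consistent} holds, that is, if $\Qd^*m=1$ a.e.~in $\Omega$.
\end{definition}

In this case, \eqref{eq:consistent} extends to all $w\in L^1(\Omega)$. In particular, $\int_\Omega m\,dx=|\Omega|$, and Jensen's inequality gives
\begin{equation}\label{eq:contraction}
\norm{\Qd w}_{L^p_m}\le\norm{w}_{L^p(\Omega)}.
\end{equation}

Let us explain the relation to the patch test. For any weight $m$, an affine map with gradient $\xi$ has the energy $f(\xi)\int_\Omega m\,dx$ in \eqref{eq:energyintro}. The first variation at this map in a direction $\varphi$ is
\[
Df(\xi):\int_\Omega D_\delta\varphi\,m\,dx=Df(\xi):\int_\Omega\nabla\varphi\,\Qd^*m\,dx .
\]
This vanishes for all $f$ and all compactly supported $\varphi$ if and only if $\Qd^*m$ is constant, and the energy is the classical one if and only if the constant is $1$. For general $\varphi$, the first variation then equals $\int_{\partial\Omega}Df(\xi)\nu\cdot\varphi\,d\Hcal^{n-1}$. So a consistent weight also reproduces the classical surface tractions.

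\subsection{Existence and uniqueness of the weight}
For $g\in L^1(\Omega)$, let
\[
\Pcal g(y):=\lambda\int_U\delta(x)^{-\alpha}P_{\delta(x)}(y-x)\,g(x)\,dx .
\]
If $K\subset U\cup Z$ is compact, the kernel of $\Pcal$ is bounded for $y\in K$. Indeed, $\delta$ is bounded from below near $K\cap U$, and \eqref{eq:Ptail} applies to all other $x\in U$. By \eqref{eq:meanvalue} and Fubini's theorem,
\begin{equation}\label{eq:AQstar}
\Acal\Qd^*g=\lambda\delta^{-\alpha}\one_Ug-\Pcal g+\Acal(\one_Zg)\qquad\text{in $\Dcal'(U\cup Z)$.}
\end{equation}
Since $\Acal\one_\Omega=\kappa_0$ in $\Omega$, every consistent weight satisfies
\begin{equation}\label{eq:system}
\lambda\delta^{-\alpha}m=\kappa_0+\Pcal m+J*(\one_Zm)\ \text{ in $U$},\qquad\Acal(\one_Zm)=\kappa_0+\Pcal m\ \text{ in $Z$.}
\end{equation}

\begin{theorem}[Existence and uniqueness of the consistent weight]\label{th:weight}
Every admissible horizon has exactly one consistent weight $m$. On each compact subset of $U\cup Z$, this weight is bounded and bounded away from zero.
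\end{theorem}

\begin{proof}
\textit{Step 1: Bounds.} On $U$, both bounds are immediate from \eqref{eq:system}. On $Z$, we have $m\le\Qd^*m=1$. Moreover, \eqref{eq:meanvalue} for $\one_Zm$ and \eqref{eq:system} give $m\ge\lambda^{-1}t^\alpha\inf\kappa_0$ where $\dist(\cdot,Z^c)>t$.\smallskip

\textit{Step 2: Uniqueness.} The difference $g$ of two consistent weights solves \eqref{eq:system} without the terms $\kappa_0$. Taking absolute values, with the help of Lemma~\ref{le:kato}\,$(i)$ on $Z$, we find
\[
\lambda\delta^{-\alpha}|g|\le\Pcal|g|+J*(\one_Z|g|)\ \text{ in $U$},\qquad\Acal(\one_Z|g|)\le\Pcal|g|\ \text{ in $Z$.}
\]
By \eqref{eq:AQstar}, this means $\Acal\Qd^*|g|\le0$ in $\Omega\setminus S$. As $0\le\Qd^*|g|\le2$, Lemma~\ref{le:kato}\,$(ii)$ yields $\Qd^*|g|=0$, and so $g=0$.\smallskip

\textit{Step 3: Existence if $U=\Omega$.} Define an increasing sequence by
\[
m_0:=0,\qquad m_{j+1}:=\lambda^{-1}\delta^\alpha(\kappa_0+\Pcal m_j).
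\]
By induction, $\delta^{-\alpha}m_j\in L^1(\Omega)$. Let $w\ge0$ be Lipschitz. By Lemma~\ref{le:B} with $\ell=L$, there is $0\le v\in\Ccal$ with $\Acal v=w$ in $\Omega$. From \eqref{eq:meanvalue}, $m_j\le m_{j+1}$ and \eqref{eq:symmetry}, we get
\[
\int_\Omega m_j\,\Qd w\,dx=\int_\Omega v\,(\lambda\delta^{-\alpha}m_j-\Pcal m_j)\,dx\le\int_\Omega\kappa_0v\,dx=\int_\Omega w\,dx .
\]
Hence, $\Qd^*m_j\le1$. The limit $m$ of the $m_j$ is therefore integrable and satisfies $\lambda\delta^{-\alpha}m=\kappa_0+\Pcal m$. The function $h=\one_\Omega-\Qd^*m$ has values in $[0,1]$, and $\Acal h=0$ in $\Omega$ by \eqref{eq:AQstar}. Lemma~\ref{le:kato}\,$(ii)$ gives $h=0$.\smallskip

\textit{Step 4: Existence in general.} Now let $m_k$ denote the weight from Step~3 for $\delta_k:=\max\{\delta,d/k\}$. On any compact $K\subset U$, we have $\delta_k=\delta$ for large $k$, and the $m_k$ are uniformly bounded by \eqref{eq:system} and $\int m_k=|\Omega|$. Along a subsequence, $m_k\,dx$ converges weakly$^*$ to a measure $\mu$ on $\Omega$, and $m_k$ converges weakly$^*$ in $L^\infty(K)$ for all such $K$.

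For $0\le w\in C_c(Z)$, we have $\Qcal_{\delta_k}w\to w$ uniformly on $Z$, and thus $\int w\,d\mu\le\int w\,dx$. If $r\le L$ and $x\in\Omega\cap B_r(x_0)$, then $\Qcal_{\delta_k}\one_{\Omega\cap B_{2r}(x_0)}(x)\ge\int_{|z|<r/L}Q\,dz\ge cr^\alpha$. Consistency of $m_k$ therefore implies
\begin{equation}\label{eq:frostman}
\int_{B_r(x_0)}m_k\,dx\le Cr^{n-\alpha}\qquad\text{for all $k$.}
\end{equation}
In particular, $\mu(S)=0$. Altogether, $\mu=m\,dx$ with $m\in L^1(\Omega)$.

Let $w\in C_c(\Omega)$. The functions $\Qcal_{\delta_k}w$ are uniformly bounded and supported in a fixed compact set $K'\subset\Omega$. By \eqref{eq:frostman}, the set $S\cap K'$ has neighborhoods of arbitrarily small $m_k\,dx$-measure, uniformly in $k$. On compact subsets of $U$, we eventually have $\Qcal_{\delta_k}w=\Qd w$, and on $Z$ these functions converge uniformly to the continuous function $w=\Qd w$. Using a continuous partition of unity, we can thus pass to the limit in $\int(\Qcal_{\delta_k}w)\,m_k\,dx=\int w\,dx$ and obtain \eqref{eq:consistent}.
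\end{proof}

From now on, $m$ denotes the consistent weight of $\delta$.

\begin{remark}[The weight away from transition zones]
Let $\delta\le t$. Then $m=1$ at all points of $Z$ with distance more than $t$ from $U$. If $\delta=t$ on $B_R(x_0)\subset\Omega$ with $R\ge8t$, then $|m-1|\le Ce^{-cR/t}$ on $B_{R/2}(x_0)$.

To see the latter, note that $Q_t*(m-1)=0$ on $B_{R-t}(x_0)$, and apply the operator $\Acal+G*{}$ with $G=(1-\phi(|\cdot|/t))J$, whose kernel is supported in $\overline{B_{3t}(0)}$. This gives $m-1=\widetilde P*(m-1)$ on $B_{R-4t}(x_0)$, with $\widetilde P=P_t-\lambda^{-1}t^\alpha G*Q_t$. By \eqref{eq:Ptail}, we have $0\le\widetilde P\le Ct^{-n}\one_{B_{4t}(0)}$, and $\int\widetilde P<1$ is independent of $t$. Since $\int_{B_{4t}(y)}m\le|B_{5t}(y)|$, the claim follows by iteration.
\end{remark}

\subsection{The unweighted model}
The next result shows that the weight is needed both for consistency and for stability. We call $\delta$ \emph{regular} if it is a horizon in the sense of \cite{KrS25}. That is, $\delta\in C^\infty(\R^n)$ is positive in $\Omega$, satisfies $0\le\delta\le d$, and each derivative of $\delta$ is bounded by a multiple of $\delta^{1-\gamma}$ for every $\gamma\in(0,1)$. Such horizons exist on every $\Omega$, see \cite[Section~2.5]{KrS25}.

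\begin{proposition}[Failure without the weight]\label{prop:failure}
The following statements hold:
\begin{itemize}
\item[$(i)$] If $\Qd^*1$ is constant in $\Omega$, then $\delta=0$ a.e.
\item[$(ii)$] There are regular horizons $\delta_k$ with $\sup\delta_k\to0$ such that every $u\in C_c^\infty(\Omega)$ is a uniform limit of functions $u_k\in C_c^\infty(\Omega)$ with $\norm{D_{\delta_k}u_k}_{L^p(\Omega)}\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
In $(i)$, the constant must be $1$, so that $\int_\Omega\Qd w=\int_\Omega w$ for all $w\in L^1(\Omega)$. For $w(x)=|x|^2$, one has $\Qd w=w+c\delta^2$, and the claim follows.

For $(ii)$, let $k$ be large and $r:=k^{-1/s}$, so that $kr\to0$. Denote by $N(t)$ the $t$-neighborhood of the union of the hyperplanes $\{x_i=j/k\}$, $j\in\mathbb Z$. Choose $\eps_k\to0$ with $\eps_k^{-\alpha p}kr\to0$. Take $\eta_k\in C_c^\infty(N(3r)\cap\{d>2\eps_k\};[0,1])$ with $\eta_k=1$ on $N(2r)\cap\{d>3\eps_k\}$ and $|\{0<\eta_k<1\}|\le r^p$. With a regular horizon $\delta^0$ and $a_k\in(0,\frac12)$ so small that $a_k\delta^0<r$, the horizon $\delta_k:=\eps_k\eta_k+a_k\delta^0$ is regular.

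Below, constants may depend on $u$. Replace $u$ by its mean value on each cube of the grid, and mollify with radius $r$ to obtain $u_k$. Then $u_k\to u$ uniformly and $|\nabla u_k|\le C(kr)^{-1}\one_{N(r)}$. The integral of $I$ over a hyperplane at distance $t$ from the origin equals $Ct^{-s}$. Hence,
\[
I*|\nabla u_k|\le\frac C{kr}\Bigl(r^{1-s}+r\sum_{1\le j\le Ck}(j/k)^{-s}\Bigr)\le C .
\]
Since $Q_t\le Ct^{-\alpha}I$, it follows that $|D_{\delta_k}u_k|\le C\eps_k^{-\alpha}$ on $\{\eta_k=1\}$, which has measure at most $Ckr$. On $\{0<\eta_k<1\}$, we use $|D_{\delta_k}u_k|\le C(kr)^{-1}$. On $\{\eta_k=0\}$, the nonlocal gradient vanishes for large $k$. In total, $\norm{D_{\delta_k}u_k}^p_{L^p(\Omega)}\le C(\eps_k^{-\alpha p}kr+k^{-p})\to0$.
\end{proof}

\section{Weighted heterogeneous nonlocal Sobolev spaces}\label{sec:spaces}
Throughout this section, $\delta$ is an admissible horizon.

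\subsection{A reverse Jensen inequality}
We say that a range $\ell$ \emph{dominates} $\delta$ if, for every $x\in\Omega$,
\[
\ell\ge\delta(x)\quad\text{on the ball $\{y:|y-x|\le r_1\delta(x)\}$.}
\]
For example, every positive constant $\ell\ge\sup\delta$ does. The following inequality is the source of all estimates in this paper. Note that its left-hand side involves neither $\delta$ nor $m$.

\begin{theorem}[Reverse Jensen inequality]\label{th:jensen}
Let $\ell$ dominate $\delta$, let $W:\R^M\to\R$ be convex, and let $w:\Omega\to\R^M$ be Lipschitz. With $v=\Bcal^{-1}w$ and $b=\Bcal^{-1}1$, it holds that
\[
\int_\Omega W\Bigl(\frac vb\Bigr)\kappa b\,dx\le\int_\Omega W(\Qd w)\,m\,dx .
\]
In particular,
\begin{equation}\label{eq:jensenp}
\int_\Omega\kappa b^{1-p}|v|^p\,dx\le\norm{\Qd w}_{L^p_m}^p .
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: A pointwise maximum principle.} We claim that for $x\in\Omega$ and $h\in\Ccal$,
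\begin{equation}\label{eq:sign}
h\ge0\ \text{ and }\ h(x)=0\qquad\text{imply}\qquad\Qd\Bcal h(x)\le0 .
\end{equation}
If $t:=\delta(x)=0$, this is clear from \eqref{eq:B}. If $t>0$, then $\Bcal=\Acal+\Kcal$ and \eqref{eq:meanvalue} give
\[
\Qd\Bcal h(x)=\int_\Omega h(z)\Bigl(\int_\Omega(1-\chi(y,z))J(y-z)Q_t(y-x)\,dy-\lambda t^{-\alpha}P_t(z-x)\Bigr)\,dz .
\]
Suppose $|z-x|\le r_1t$. For $y$ in the support of $Q_t(\cdot-x)$, we then have $|y-z|\le2t\le2\min\{\ell(y),\ell(z)\}$. So $\chi(y,z)=1$, and the inner integral vanishes. If $|z-x|>r_1t$, the inner integral is at most $J*Q_t(z-x)$, which equals $\lambda t^{-\alpha}P_t(z-x)$ by \eqref{eq:Ptail}. In both cases the bracket is non-positive, which proves \eqref{eq:sign}.\smallskip

\textit{Step 2: Convexity.} By Lemma~\ref{le:B}\,$(iii)$, the function $V:=v/b$ is bounded. The map $(\beta,\xi)\mapsto\beta W(\xi/\beta)$ is Lipschitz on every cone $\{|\xi|\le R\beta\}$, and therefore $G:=bW(V)\in\Ccal$.

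Fix $x\in\Omega$, and let $a\le W$ be an affine function with $a(V(x))=W(V(x))$. As $b\,a(V)$ is a linear combination of $b$ and the components of $v$, we have $\Bcal(b\,a(V))=a(w)$. Applying \eqref{eq:sign} to $h=G-b\,a(V)$ yields
\[
\Qd\Bcal G(x)\le\Qd\bigl(a(w)\bigr)(x)=a\bigl(\Qd w(x)\bigr)\le W\bigl(\Qd w(x)\bigr).
\]
We integrate this against $m$. Since $\Bcal G\in L^1(\Omega)$, consistency and \eqref{eq:symmetry} give
\[
\int_\Omega W(\Qd w)\,m\,dx\ge\int_\Omega(\Qd\Bcal G)\,m\,dx=\int_\Omega\Bcal G\,dx=\int_\Omega\kappa G\,dx.\qedhere
\]
\end{proof}

\subsection{Poincar\'e, Korn and trace inequalities}

\begin{theorem}[Estimates uniform in the horizon]\label{th:uniform}
There is a constant $C$ such that the following holds for all admissible horizons $\delta$.
\begin{itemize}
\item[$(i)$] For all $u\in\Cinf$,
\[
\norm{u-(u)_\Omega}_{H^{s,p}(\Omega)}+\norm{u-(u)_\Omega}_{L^p(\partial\Omega)}\le C\norm{D_\delta u}_{L^p_m}.
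\]
\item[$(ii)$] For all $u\in C^\infty(\overline\Omega;\R^n)$,
\[
\norm{u-\Pi u}_{H^{s,p}(\Omega)}\le C\norm{e_\delta(u)}_{L^p_m}.
\]
If $u=0$ on $\partial\Omega$, the term $\Pi u$ can be omitted.
\item[$(iii)$] Let $r_0>0$ and suppose that $\delta\le sd/6$ on $\{d<r_0\}$. Then, with $C$ depending also on $r_0$,
\[
\norm{u-(u)_\Omega}_{W^{1-1/p,p}(\partial\Omega)}\le C\norm{D_\delta u}_{L^p_m}\qquad\text{for all $u\in\Cinf$.}
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: Estimates in $\Omega$.} Take $\ell=L$, so that $\Bcal=\Acal$ and $b\le C$. For Lipschitz $w$ and $v=\Bcal^{-1}w$, the bounds \eqref{eq:jensenp} and \eqref{eq:kappa} show
\begin{equation}\label{eq:vweighted}
\int_\Omega d^{-\alpha}|v|^p\,dx\le C\norm{\Qd w}^p_{L^p_m}.
\end{equation}
By the Mikhlin multiplier theorem, $\Acal$ is bounded from $L^p(\R^n)$ to $H^{-\alpha,p}(\R^n)$. As $w=\Acal v$ in $\Omega$, we obtain $\norm{w}_{H^{-\alpha,p}(\Omega)}\le C\norm{\Qd w}_{L^p_m}$. With $w=\nabla u$ and $w=e(u)$, the $H^{s,p}$-estimates in $(i)$ and $(ii)$ follow from \eqref{eq:necas}.

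Now let $u=0$ on $\partial\Omega$ and $w=e(u)$. For an infinitesimal rigid motion $q$ of unit norm, the diagonal matrix field $\psi$ with $\psi_{ii}(x)=x_iq_i(x)$ satisfies $\Div\psi=q$. By \eqref{eq:symmetry}, H\"older's inequality and \eqref{eq:vweighted},
\[
\Bigl|\int_\Omega u\cdot q\,dx\Bigr|=\Bigl|\int_\Omega\psi:e(u)\,dx\Bigr|=\Bigl|\int_\Omega v:\Bcal\psi\,dx\Bigr|\le C\int_\Omega d^{-\alpha}|v|\,dx\le C\norm{e_\delta(u)}_{L^p_m}.
\]
This controls $\Pi u$ and completes the proof of $(ii)$.\smallskip

\textit{Step 2: A smoothing that preserves boundary values.} We may assume $(u)_\Omega=0$. In the spirit of the boundary-localized convolutions of \cite{ScD24}, let
\[
\bar u(x):=\int_{\R^n}\varphi(z)\,u\bigl(x+\tfrac12d(x)z\bigr)\,dz
\]
with a standard mollifier $\varphi\in C_c^\infty(B_1(0))$. Then $\bar u$ is Lipschitz and equals $u$ on $\partial\Omega$. The maximal function theorem and Step~1 give $\norm{\bar u}_{L^p(\Omega)}\le C\norm{D_\delta u}_{L^p_m}$.

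For a.e.~$x$, the chain rule yields $\nabla\bar u(x)=\int\Phi_x\nabla u\,dy$. Here, $\Phi_x$ is a smooth matrix field supported in $B_{d(x)/2}(x)$ with $|\Phi_x|+d(x)|\nabla\Phi_x|\le Cd(x)^{-n}$. For any range $\ell$, it follows from \eqref{eq:B} and \eqref{eq:kappa} that $|\Bcal\Phi_x(y)|\le C_\ell(d(x)+|x-y|)^{-n-\alpha}$. With $v=\Bcal^{-1}\nabla u$, the symmetry \eqref{eq:symmetry} thus implies
\begin{equation}\label{eq:ubar}
|\nabla\bar u(x)|\le C_\ell\int_\Omega\frac{|v(y)|}{(d(x)+|x-y|)^{n+\alpha}}\,dy .
\end{equation}
Note that $d(x)+|x-y|$ and $d(y)+|x-y|$ differ at most by a factor $2$.\smallskip

\textit{Step 3: The boundary term in $(i)$.} Take $\ell=L$. By \eqref{eq:ubar} and H\"older's inequality,
\[
\int_\Omega d^{\alpha(p-1)}|\nabla\bar u|^p\,dx\le C\int_\Omega\int_\Omega\frac{|v(y)|^p}{(d(y)+|x-y|)^{n+\alpha}}\,dx\,dy\le C\int_\Omega d^{-\alpha}|v|^p\,dy .
\]
Next, we integrate $\nabla\bar u$ along vertical segments in Lipschitz charts of $\partial\Omega$. Since $\int_0^1t^{-\alpha}\,dt<\infty$, H\"older's inequality gives
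\[
\norm{\bar u}^p_{L^p(\partial\Omega)}\le C\int_\Omega\bigl(|\bar u|^p+d^{\alpha(p-1)}|\nabla\bar u|^p\bigr)\,dx .
\]
Together with \eqref{eq:vweighted}, this proves $(i)$.\smallskip

\textit{Step 4: Proof of $(iii)$.} Let $r_2:=(1-r_1)r_0/2$ and
\[
\ell:=\frac s3\,d+\frac L{r_2}(d-r_2)^+ .
\]
This range dominates $\delta$. Indeed, let $|y-x|\le r_1\delta(x)$. If $d(x)<r_0$, then $d(y)\ge d(x)/2$ and $\ell(y)\ge sd(x)/6\ge\delta(x)$. Otherwise, $d(y)\ge2r_2$ and $\ell(y)\ge L$.

We compare $b$ with $\tilde b:=\min\{d,r_2\}^\alpha\in\Ccal$. Where $d\ge r_2$, we have $\Ncal\tilde b\ge0$, and so $\Bcal\tilde b\ge r_2^\alpha\inf\kappa_0$. If $d(y)<r_2$, then $3\ell(y)=sd(y)$, and $\tilde b(z)-\tilde b(y)\le\alpha d(y)^{\alpha-1}|z-y|$ by concavity. With \eqref{eq:kappa}, we obtain
\[
\Bcal\tilde b(y)\ge\frac\sigma\alpha s^{-\alpha}-\alpha d(y)^{\alpha-1}\int_{|z|<sd(y)}|z|J(z)\,dz=\sigma s^{-\alpha}\Bigl(\frac1\alpha-\alpha\Bigr)>0 .
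\]
Lemma~\ref{le:B}\,$(i)$ gives $b\le Cd^\alpha$, and then \eqref{eq:jensenp} gives $\norm{d^{-\alpha}v}_{L^p(\Omega)}\le C\norm{D_\delta u}_{L^p_m}$.

Let $0\le h\in L^{p'}(\Omega)$, and let $Mh$ be its Hardy--Littlewood maximal function. By \eqref{eq:ubar} and Fubini's theorem, $\int_\Omega h|\nabla\bar u|\,dx\le C\int_\Omega d^{-\alpha}|v|\,Mh\,dy$. Hence, $\norm{\bar u}_{W^{1,p}(\Omega)}\le C\norm{D_\delta u}_{L^p_m}$, and the classical trace theorem concludes the proof.
\end{proof}

\subsection{The energy space}

\begin{definition}[Weighted heterogeneous nonlocal Sobolev spaces]
The space $\Hd$ is the completion of $\Cinf$ with respect to the norm $\norm{u}_{L^p(\Omega)}+\norm{D_\delta u}_{L^p_m}$.
\end{definition}

As a closed subspace of $L^p(\Omega)\times L^p_m$, it is reflexive. To see that it is a space of functions, we use a version of the translation mechanism from \cite{CKS23,KrS25}. For $u\in\Cinf$, define $g:=\Acal^{-1}\nabla Eu$ on $\R^n$ as a Fourier multiplier; this is a multiple of the Riesz fractional gradient of $Eu$. The function $g$ is bounded and Lipschitz, and $\norm{g}_{L^p(\R^n)}\le C\norm{u}_{H^{s,p}(\Omega)}$. Using \eqref{eq:meanvalue} with $t=\delta(x)$ and with $t=1$, we find that for $x\in U$,
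\begin{equation}\label{eq:translation}
D_\delta u(x)=\delta(x)^{-\alpha}\bigl(\nabla(Q*Eu)(x)+\Rcal u(x)\bigr),\qquad\Rcal u(x):=\lambda\bigl((P-P_{\delta(x)})*g\bigr)(x).
\end{equation}
Since $\nabla(Q*Eu)=\lambda(g-P*g)$, the map $u\mapsto Q*Eu$ is bounded from $H^{s,p}(\Omega)$ to $W^{1,p}(\R^n)$. Since $|\Rcal u|\le CMg$, the operator $\Rcal$ is bounded from $H^{s,p}(\Omega)$ to $L^p(U)$. Finally, $P\in L^{p'}(\R^n)$, so that $u\mapsto\Rcal u(x)$ is continuous on $H^{s,p}(\Omega)$ for each $x\in U$.

\begin{proposition}[Embeddings and traces]\label{prop:space}
The following statements hold:
\begin{itemize}
\item[$(i)$] $W^{1,p}(\Omega)\hookrightarrow\Hd\hookrightarrow H^{s,p}(\Omega)$, with constants independent of $\delta$. Every $u\in\Hd$ satisfies \eqref{eq:translation} a.e.~in $U$, and $D_\delta u=\nabla u$ in $Z$.
\item[$(ii)$] $\Hd$ contains all functions in $H^{s,p}(\R^n)$ with compact support in $U$.
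\item[$(iii)$] The classical trace extends uniquely to an operator $T_\delta:\Hd\to L^p(\partial\Omega)$, bounded independently of $\delta$. Under the hypothesis of Theorem~\ref{th:uniform}\,$(iii)$, its image is $W^{1-1/p,p}(\partial\Omega)$.
\item[$(iv)$] If $\Gamma\subset\partial\Omega$ is a Borel set with $\Hcal^{n-1}(\Gamma)>0$, then, with $C_\Gamma$ independent of $\delta$,
\[
\norm{u}_{H^{s,p}(\Omega)}\le C_\Gamma\bigl(\norm{D_\delta u}_{L^p_m}+\norm{T_\delta u}_{L^p(\Gamma)}\bigr)\qquad\text{for all $u\in\Hd$.}
\]
\end{itemize}
\end{proposition}

\begin{proof}
The norm bounds in $(i)$ are \eqref{eq:contraction} and Theorem~\ref{th:uniform}\,$(i)$. A Cauchy sequence of smooth functions thus converges in $H^{s,p}(\Omega)$. Its nonlocal gradients converge in $L^p_{\rm loc}(U\cup Z)$ by Theorem~\ref{th:weight}. The two formulas for $D_\delta u$ therefore pass to the limit. They show that an element of the completion is determined by its limit in $L^p(\Omega)$.

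For $(ii)$, let $K\Subset K'\Subset U$ be open sets and $u\in C_c^\infty(K)$; constants may now depend on these sets and on $\delta$. On $K'$, the functions $m$ and $\delta^{-\alpha}$ are bounded, and we use \eqref{eq:translation}. Outside $K'$, formula \eqref{eq:Ddelta} gives $|D_\delta u|\le C\norm{u}_{L^1(\Omega)}$. Hence, $\norm{u}_{\Hd}\le C\norm{u}_{H^{s,p}(\R^n)}$, and $(ii)$ follows by mollification.

Part $(iii)$ is a consequence of Theorem~\ref{th:uniform} and $W^{1,p}(\Omega)\subset\Hd$. For $(iv)$, bound the constant $(u)_\Omega$ on $\Gamma$ by $|T_\delta u|+|T_\delta u-(u)_\Omega|$ and apply Theorem~\ref{th:uniform}\,$(i)$.
\end{proof}

By $(ii)$, the weighted model still admits cavities in $U$ if $sp<n$, and jumps if $sp<1$.

\begin{remark}[Regular horizons]\label{rem:regular}
Let $\omega$ be smooth and $\delta$ regular. By \cite[Section~3]{KrS25}, the operator $\Qd$, extended as the identity outside $\Omega$, is a pseudo-differential operator on $\R^n$ with a two-sided parametrix. Its adjoint is therefore hypoelliptic. The adjoint maps $m+\one_{\Omega^c}$ to $1$, so this function is smooth. With Theorem~\ref{th:weight}, it follows that $m\in\Cinf$ is positive on $\overline\Omega$ and equals $1$ on $\partial\Omega$. Since $\Cinf$ is dense in the space $H^{\rho(\cdot),p}(\Omega)$ of \cite[Section~4]{KrS25}, that space coincides with $\Hd$. For these kernels, the smallness assumption in the Poincar\'e inequalities of \cite{KrS25} is thus not needed.
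\end{remark}

\subsection{A generalized patch test}
Condition \eqref{eq:consistent} says that a constant stress does the same work in the nonlocal and in the local model. We now estimate the defect for non-constant stresses. For $\psi,w\in L^2(\Omega)$, let
\[
R(\psi,w):=\int_\Omega\psi w\,dx-\int_\Omega(\Qd\psi)(\Qd w)\,m\,dx .
\]
This symmetric bilinear form is positive semidefinite by \eqref{eq:contraction}.

\begin{theorem}[Consistency estimate]\label{th:consistency}
Let $\bar\delta:=\sup\delta$. For all $\psi\in W^{1,2}(\Omega)$ and $w\in L^2(\Omega)$,
\[
|R(\psi,w)|\le C\bar\delta\norm{\nabla\psi}_{L^2(\Omega)}\norm{\Qd w}_{L^2_m}\qquad\text{and}\qquad R(\psi,\psi)\le C\bar\delta^2\norm{\nabla\psi}^2_{L^2(\Omega)}.
\]
\end{theorem}

\begin{proof}
We may assume that $\bar\delta>0$ and, by \eqref{eq:contraction}, that $\psi,w\in\Cinf$. Take $\ell=\bar\delta$, so that $b$ and $1/\kappa$ are bounded by $C\ell^\alpha$. With $v=\Bcal^{-1}w$, it follows from \eqref{eq:symmetry} and \eqref{eq:jensenp} that
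\begin{equation}\label{eq:dual}
\Bigl|\int_\Omega\psi w\,dx\Bigr|^2=\Bigl|\int_\Omega v\,\Bcal\psi\,dx\Bigr|^2\le\norm{\Qd w}^2_{L^2_m}\int_\Omega\frac b\kappa(\Bcal\psi)^2\,dx .
\end{equation}
Set $\gamma(y):=\int\chi(y,z)(\psi(y)-\psi(z))^2J(y-z)\,dz$. Then $2\psi\Ncal\psi=\Ncal(\psi^2)+\gamma$, and therefore
\[
\kappa^{-1}(\Bcal\psi)^2=\Bcal(\psi^2)+\gamma+\kappa^{-1}(\Ncal\psi)^2 .
\]
By \eqref{eq:symmetry}, $\int_\Omega b\,\Bcal(\psi^2)=\int_\Omega\psi^2$. The standard estimate for translations, applied to $E(\psi-(\psi)_\Omega)$, gives $\int_\Omega\gamma\le C\ell^{2-\alpha}\norm{\nabla\psi}_{L^2}^2$ and $\norm{\Ncal\psi}_{L^2}\le C\ell^{1-\alpha}\norm{\nabla\psi}_{L^2}$. The last integral in \eqref{eq:dual} is thus at most $\norm{\psi}_{L^2}^2+\eta^2$, where $\eta:=C\ell\norm{\nabla\psi}_{L^2}$.

Consequently, $\Qd w\mapsto\int_\Omega\psi w$ is a well-defined, bounded functional on a subspace of $L^2_m$. It is represented by some $\psi^*\in L^2_m$, that is,
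\[
\int_\Omega\psi w\,dx=\int_\Omega\psi^*(\Qd w)\,m\,dx\quad\text{for all $w\in\Cinf$},\qquad\norm{\psi^*}^2_{L^2_m}\le\norm{\psi}^2_{L^2}+\eta^2 .
\]
Choosing $w=\psi$, we find
\[
\norm{\psi^*-\Qd\psi}^2_{L^2_m}=\norm{\psi^*}^2_{L^2_m}-2\norm{\psi}^2_{L^2}+\norm{\Qd\psi}^2_{L^2_m}\le\eta^2-R(\psi,\psi).
\]
Both claims follow, since $R(\psi,\psi)\ge0$ and $R(\psi,w)=\int_\Omega(\psi^*-\Qd\psi)(\Qd w)\,m\,dx$.
\end{proof}

\begin{remark}[More singular kernels]
The property \eqref{eq:sign} is preserved under positive superpositions of kernels. Hence, Theorems~\ref{th:jensen}, \ref{th:uniform} and \ref{th:consistency} do not need $\omega$ to be constant, or even bounded, near $0$. They hold for every Borel horizon $0\le\delta\le d$, with any positive measure satisfying \eqref{eq:consistent} in place of $m\,dx$. For continuous $\delta$, such a measure is obtained as a weak$^*$ limit of the weights for the normalized profiles $\min\{\omega,\omega(1/k)\}$ and the horizons $\max\{\delta,d/k\}$.
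\end{remark}

\section{Existence and localization for weighted variational problems}\label{sec:variational}
Given $F\in L^{p'}(\Omega;\R^N)$ and $h\in L^{p'}(\partial\Omega;\R^N)$, we consider
\[
\Ecal_\delta(u):=\int_\Omega f(x,D_\delta u)\,m\,dx-\int_\Omega F\cdot u\,dx-\int_{\partial\Omega}h\cdot T_\delta u\,d\Hcal^{n-1}\qquad\text{for $u\in X_\delta$.}
\]
For Dirichlet or mixed boundary conditions, $X_\delta$ consists of all $u\in H^{\delta,p}(\Omega;\R^N)$ with $T_\delta u=g$ on $\Gamma$. Here, $g\in W^{1-1/p,p}(\partial\Omega;\R^N)$, and $\Gamma\subset\partial\Omega$ is a Borel set of positive measure. For natural boundary conditions, $X_\delta$ consists of all $u$ with $(u)_\Omega=0$. We set $\Ecal_\delta:=\infty$ on $L^p(\Omega;\R^N)\setminus X_\delta$. For $\delta=0$, we have $m=1$, and $\Ecal_0$ is the classical energy on $W^{1,p}(\Omega;\R^N)$. In this section, constants may also depend on the data.

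\subsection{Existence results for minimizers}

\begin{theorem}[Existence of minimizers]\label{th:existence}
Let $f:\Omega\times\R^{N\times n}\to\R\cup\{\infty\}$ be a Borel function with $f(x,\xi)\ge c|\xi|^p-C$. Suppose that one of the following holds for a.e.~$x\in\Omega$:
\begin{itemize}
\item[$(i)$] $f(x,\cdot)$ is continuous and quasiconvex, and $f(x,\cdot)\le C(1+|\cdot|^p)$;
\item[$(ii)$] $f(x,\cdot)$ is a lower semicontinuous convex function of the minors, and $p>\min\{N,n\}$.
\end{itemize}
Then $\Ecal_\delta$ attains its infimum over $X_\delta$ for every admissible horizon $\delta$.
\end{theorem}

\begin{proof}
We may assume $f\ge0$. By Theorem~\ref{th:uniform} and Proposition~\ref{prop:space}, the set $X_\delta$ is non-empty and weakly closed, the linear terms are weakly continuous, and $\Ecal_\delta$ is coercive. It remains to show that the first integral is weakly lower semicontinuous.

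Let $u_j\rightharpoonup u$ in $H^{\delta,p}(\Omega;\R^N)$. Then $z_j:=Q*Eu_j\rightharpoonup z:=Q*Eu$ in $W^{1,p}(\R^n;\R^N)$, and $\Rcal u_j\to\Rcal u$ pointwise on $U$. Pass to a subsequence that realizes the lower limit and for which $(\nabla z_j)_j$ generates a Young measure $(\mu_x)_x$. For a.e.~$x$, the measure $\mu_x$ has barycenter $\nabla z(x)$ and satisfies Jensen's inequality for all non-negative quasiconvex functions of $p$-growth \cite{KiP94}. In case $(ii)$, it also commutes with the minors, by their weak continuity. In view of \eqref{eq:translation}, the fundamental theorem for Young measures \cite[Theorem~8.6 and Corollary~8.7]{FoL07} gives
\[
\liminf_{j\to\infty}\int_Uf(x,D_\delta u_j)\,m\,dx\ge\int_U\int f\bigl(x,\delta^{-\alpha}(\xi+\Rcal u)\bigr)\,d\mu_x(\xi)\,m\,dx\ge\int_Uf(x,D_\delta u)\,m\,dx .
\]
On $Z$, we have $u_j\rightharpoonup u$ in $W^{1,p}_{\rm loc}(Z;\R^N)$, and the same argument applies to $D_\delta u_j=\nabla u_j$.
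\end{proof}

\subsection{Localization to classical hyperelasticity}

\begin{theorem}[$\Gamma$-convergence for vanishing horizon]\label{th:gamma}
Let $f:\R^{N\times n}\to\R$ be continuous with $c|\xi|^p-C\le f(\xi)\le C(1+|\xi|^p)$, and let $\delta_k$ be admissible horizons. Suppose that
\begin{itemize}
\item[$(i)$] $f$ is convex and $\sup\delta_k\to0$, or that
\item[$(ii)$] $f$ is quasiconvex and $\delta_k=\eps_k\delta$ with an admissible $\delta$ and $\eps_k\searrow0$.
\end{itemize}
Then the functionals $\Ecal_{\delta_k}$ are equi-coercive and $\Gamma$-converge to $\Ecal_0$ in $L^p(\Omega;\R^N)$. In particular, the minimal energies converge, and minimizers converge along subsequences to minimizers of $\Ecal_0$.
\end{theorem}

\begin{proof}
Let $m_k$ be the weight of $\delta_k$. Since $\int m_k=|\Omega|$, we may assume $f\ge0$. Quasiconvexity and the growth bound imply
\begin{equation}\label{eq:plip}
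|f(\xi)-f(\xi')|\le C(1+|\xi|+|\xi'|)^{p-1}|\xi-\xi'| .
\end{equation}

\textit{Step 1: Upper bound.} If $w$ is continuous on $\overline\Omega$, then $f(\Qcal_{\delta_k}w)-\Qcal_{\delta_k}(f(w))\to0$ uniformly. By consistency, $\int f(\Qcal_{\delta_k}w)\,m_k\to\int f(w)$. This extends to all $w\in L^p$ by \eqref{eq:contraction} and \eqref{eq:plip}. So constant sequences are recovery sequences.\smallskip

\textit{Step 2: Compactness, and the lower bound in case $(i)$.} Let $\sup_k\Ecal_{\delta_k}(u_k)<\infty$. By Theorem~\ref{th:uniform} and Proposition~\ref{prop:space}, the norms $\norm{D_{\delta_k}u_k}_{L^p_{m_k}}$ are bounded. Along a subsequence, $u_k\to u$ in $L^p(\Omega)$ and $T_{\delta_k}u_k\rightharpoonup\tau$ in $L^p(\partial\Omega)$. We have to show that $u\in W^{1,p}(\Omega;\R^N)$ has trace $\tau$ and that
\begin{equation}\label{eq:liminf}
\int_\Omega f(\nabla u)\,dx\le\liminf_{k\to\infty}\int_\Omega f(D_{\delta_k}u_k)\,m_k\,dx .
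\end{equation}
For this purpose, we may assume by density and \eqref{eq:plip} that $u_k\in C^\infty(\overline\Omega;\R^N)$.

Choose constant ranges $\ell_k\ge\sup\delta_k$ with $\ell_k\to0$; in case $(ii)$, take $\ell_k=\eps_kL$. Let $\Bcal_k$, $\Ncal_k$, $\kappa_k$ and $b_k$ be the associated objects, and let $v_k:=\Bcal_k^{-1}\nabla u_k$. We have $\int\kappa_kb_k=|\Omega|$ by \eqref{eq:symmetry}, and $\int\kappa_k|v_k|\le C$ by Theorem~\ref{th:jensen}. For $\psi\in\Cinf$, the bound \eqref{eq:kappa} gives $|\Ncal_k\psi|\le C_\psi\ell_k\kappa_k$. Hence, by \eqref{eq:symmetry},
\[
\int_\Omega\psi\,\kappa_kb_k\,dx=\int_\Omega\psi\,dx+O(\ell_k),\qquad\int_\Omega\psi\,\kappa_kv_k\,dx=\int_\Omega\psi\,\nabla u_k\,dx+O(\ell_k).
\]
As measures on $\R^n$, $\kappa_kb_k\,dx$ thus converges weakly$^*$ to $\one_\Omega\,dx$, and $\kappa_kv_k\,dx$ converges weakly$^*$ to the measure $V$ with
\begin{equation}\label{eq:V}
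\int\psi\,dV=-\int_\Omega u\otimes\nabla\psi\,dx+\int_{\partial\Omega}\psi\,\tau\otimes\nu\,d\Hcal^{n-1}.
\end{equation}

Let $W\ge0$ be convex and superlinear. The functional $(V,\mu)\mapsto\int W(dV/d\mu)\,d\mu$, set to $\infty$ unless $V\ll\mu$, is weakly$^*$ lower semicontinuous on pairs of measures \cite[Theorem~2.34]{AFP00}. Together with Theorem~\ref{th:jensen} for $W=|\cdot|^p$, this shows that $V$ has a density in $L^p(\Omega)$. By \eqref{eq:V}, we conclude that $u\in W^{1,p}(\Omega;\R^N)$, that $V=\nabla u\,dx$, and that $\tau$ is the trace of $u$. In case $(i)$, the choice $W=f$ gives \eqref{eq:liminf}.\smallskip

\textit{Step 3: In case $(ii)$, $m_k\to1$ a.e.} Let $U$ and $Z$ be the regions of $\delta$. On compact subsets of $Z$, we have $m_k=1$ for large $k$. Let $x_0\in U$ be a Lebesgue point of $\delta$ at which \eqref{eq:system} holds for all $k$, and let $t:=\delta(x_0)$. Constants may now depend on $x_0$ and $\delta$. Set $\tilde m_k(y):=m_k(x_0+\eps_ky)$ and $\tilde\delta_k(y):=\delta(x_0+\eps_ky)$. Then $\tilde\delta_k\to t$ locally in measure, and consistency gives $\int_{B_1(y)}\tilde m_k\le|B_{1+L}(y)|$ for all $y$.

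For $y$ in a bounded set and large $k$, equation \eqref{eq:system} becomes
\begin{equation}\label{eq:blowup}
\tilde\delta_k(y)^{-\alpha}\tilde m_k(y)=\int\tilde\delta_k(z)^{-\alpha}P_{\tilde\delta_k(z)}(y-z)\,\tilde m_k(z)\,dz+O(\eps_k^\alpha),
\end{equation}
where the integral extends over $(U-x_0)/\eps_k$. By \eqref{eq:Ptail} and the lower bound for $\delta$ near $x_0$, its kernel is at most $C(1+|y-z|)^{-n-\alpha}$. So on every bounded set, $\tilde m_k\le C$ for large $k$. Any local weak$^*$ limit point $\tilde m$ thus lies in $L^\infty(\R^n)$, and passing to the limit in the rescaled identity \eqref{eq:consistent} gives $Q_t*\tilde m=1$. Since $\widehat Q$ has no zeros, Wiener's Tauberian theorem implies $\tilde m=1$. The right-hand side of \eqref{eq:blowup} at $y=0$ therefore converges to $t^{-\alpha}$, and $m_k(x_0)\to1$.\smallskip

\textit{Step 4: The lower bound in case $(ii)$.} Let $K\subset U$ be a compact set on which $m_k\to1$ uniformly, and let $t_0:=\inf_K\delta>0$. The functions $\hat v_k:=\eps_k^{-\alpha}v_k$ are bounded in $L^p(\R^n)$, by \eqref{eq:jensenp} and $\kappa_kb_k^{1-p}\ge c\ell_k^{-\alpha p}$. For $t\in[t_0,L]$, let $z_k^t:=Q_{\eps_kt}*u_k$. On any compact subset of $\Omega$ and for large $k$, the identities \eqref{eq:meanvalue} and \eqref{eq:B} yield
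\[
\nabla z_k^t=\lambda t^{-\alpha}\hat v_k+(G^t)_{\eps_k}*\hat v_k,\qquad G^t:=Q_t*\bigl((1-\phi(|\cdot|/L))J\bigr)-\lambda t^{-\alpha}P_t .
\]
The kernel $G^t(y)$ is jointly continuous in $(t,y)$ and bounded by $C_{t_0}(1+|y|)^{-n-\alpha}$. In particular, $z_k^t\rightharpoonup u$ in $W^{1,p}_{\rm loc}(\Omega;\R^N)$ for each $t$.

Given $\eta>0$, split $K$ into finitely many Borel sets $K_i$ with $|\delta-t_i|\le\eta$ on $K_i$, where $t_i\in[t_0,L]$. The function $\sup_{|t-t'|\le\eta}|G^t-G^{t'}|$ tends to zero in $L^1(\R^n)$ as $\eta\to0$. As $D_{\delta_k}u_k(x)$ is the value of $\nabla z_k^t(x)$ for $t=\delta(x)$, Young's inequality shows
\[
\limsup_{k\to\infty}\,\norm[\Big]{D_{\delta_k}u_k-\sum_i\one_{K_i}\nabla z_k^{t_i}}_{L^p(K)}\to0\qquad\text{as $\eta\to0$.}
\]
We apply the lower semicontinuity theorem of \cite{AcF84} to the Carath\'eodory integrands $\one_{K_i}(x)f(\xi)$ and the sequences $(z_k^{t_i})_k$. With \eqref{eq:plip} and $\eta\to0$, we obtain \eqref{eq:liminf} with $K$ in place of $\Omega$. For compact subsets of $Z$, the same inequality follows directly from \cite{AcF84}. By Step~3 and Egorov's theorem, unions of two such sets exhaust $\Omega$ up to a null set. This proves \eqref{eq:liminf}.
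\end{proof}

\begin{remark}[Case $(i)$ does not extend to quasiconvex densities]\label{rem:sharp}
Let $N=n=2$ and $\Omega=(0,1)^2$, with smooth $\omega$ and a regular horizon $\delta$. In $\Omega$, the operator $\mathcal T:=\Qd^*m\Qd$ is a properly supported pseudo-differential operator with principal symbol $c\,a(x)|\zeta|^{-2\alpha}$, where $a=m\delta^{-2\alpha}$. By Remark~\ref{rem:regular}, $a$ is not constant. The operator $\partial_1\mathcal T\partial_2-\partial_2\mathcal T\partial_1$ has a principal symbol proportional to $(\zeta_2\partial_1a-\zeta_1\partial_2a)|\zeta|^{-2\alpha}$, and is thus not zero. Hence, there is $\varphi\in C_c^\infty(\Omega;\R^2)$ with
\[
\int_\Omega\det(D_\delta\varphi)\,m\,dx=\int_\Omega\varphi_2\,(\partial_1\mathcal T\partial_2-\partial_2\mathcal T\partial_1)\varphi_1\,dx<0 .
\]
After multiplication by a small constant, $\varphi$ has negative stored energy for the polyconvex density $f(\xi)=|\xi|^4+\det\xi$. Extend $\delta$, $m$ and $\varphi$ periodically. The admissible horizons $\delta(k\,\cdot)/k$ have the weights $m(k\,\cdot)$, and the maps $\varphi(k\,\cdot)/k\to0$ all have the same negative stored energy. So \eqref{eq:liminf} fails. The example also shows that affine maps, although equilibria, need not be minimizers if $f$ is not convex.
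\end{remark}

\subsection{Error estimates in linear elasticity}
Let $\mathbb C$ be a constant, symmetric, positive definite tensor on the symmetric $n\times n$ matrices, and let
\[
a_\delta(u,z):=\int_\Omega\mathbb Ce_\delta(u):e_\delta(z)\,m\,dx .
\]
Denote by $Y_\delta$ the completion of $C_c^\infty(\Omega;\R^n)$ with respect to this inner product. By \eqref{eq:contraction}, Theorem~\ref{th:uniform}\,$(ii)$ and the proof of Proposition~\ref{prop:space}\,$(i)$, we have $W_0^{1,2}(\Omega;\R^n)\hookrightarrow Y_\delta\hookrightarrow H^{s,2}(\Omega;\R^n)$, uniformly in $\delta$. For $F\in L^2(\Omega;\R^n)$, let $u_\delta\in Y_\delta$ be the unique solution of
\[
a_\delta(u_\delta,z)=\int_\Omega F\cdot z\,dx\qquad\text{for all $z\in Y_\delta$.}
\]
Then $u_0$ is the solution of the classical Dirichlet problem.

\begin{theorem}[Convergence rates uniform in the horizon]\label{th:error}
Let $u_0\in W^{2,2}(\Omega;\R^n)$. For every admissible horizon, with $\bar\delta=\sup\delta$,
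\[
\norm{e_\delta(u_\delta-u_0)}_{L^2_m}+\norm{u_\delta-u_0}_{H^{s,2}(\Omega)}\le C\bar\delta\norm{u_0}_{W^{2,2}(\Omega)}.
\]
If the classical problem satisfies $\norm{u_0}_{W^{2,2}(\Omega)}\le C\norm{F}_{L^2(\Omega)}$ for all $F$, as is the case for $C^2$-domains, then
\[
\norm{u_\delta-u_0}_{L^2(\Omega)}\le C\bar\delta^2\norm{F}_{L^2(\Omega)}.
\]
The constants do not depend on $\delta$ or $F$.
\end{theorem}

\begin{proof}
We follow the Strang and Aubin--Nitsche arguments for nonconforming methods. For $z\in W_0^{1,2}(\Omega;\R^n)$, the equations for $u_\delta$ and $u_0$ give
\begin{equation}\label{eq:galerkin}
a_\delta(u_\delta-u_0,z)=R\bigl(\mathbb Ce(u_0),e(z)\bigr),
\end{equation}
where $R$ is summed over the matrix entries. By Theorem~\ref{th:consistency}, the right-hand side is bounded by $C\bar\delta\norm{u_0}_{W^{2,2}(\Omega)}\norm{e_\delta(z)}_{L^2_m}$. Such $z$ are dense in $Y_\delta$, and the first estimate follows.

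For $G\in L^2(\Omega;\R^n)$, let $z_\delta$ and $z_0$ be the solutions with $G$ in place of $F$. By \eqref{eq:galerkin},
\[
\int_\Omega G\cdot(u_\delta-u_0)\,dx=a_\delta(u_\delta-u_0,z_\delta-z_0)+R\bigl(\mathbb Ce(u_0),e(z_0)\bigr).
\]
Both terms are bounded by $C\bar\delta^2\norm{F}_{L^2(\Omega)}\norm{G}_{L^2(\Omega)}$. For the first one, we use the estimate just proved twice. For the second one, we use the Cauchy--Schwarz inequality for $R$ and the second bound in Theorem~\ref{th:consistency}. Taking $G=u_\delta-u_0$ concludes the proof.
\end{proof}

\end{document}
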